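\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}

\begin{document}
\title[The gcd of the inner products of polytabloids]{The greatest common
divisor of the inner products of polytabloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  James's greatest common divisor of the inner products of polytabloids is
  determined to within a factor $C^n$ for every partition of $n$, and exactly
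  for every partition with at most three columns.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}
Let $\lambda$ be a partition of $n$ with column lengths
$\mu_1\geq\mu_2\geq\ldots$, let $H_\lambda$ be the product of its hook lengths,
and let $R_\lambda=\lambda_1!\lambda_2!\cdots$. The integral Specht module
$S^\lambda$ is spanned by the polytabloids $e_t$ of shape $\lambda$, and it
carries the inner product for which the tabloids are orthonormal. Our subject
is the integer
\[
  g_\lambda=\gcd\{\langle e_s,e_t\rangle \mid s,t\ \text{tableaux of shape}\ \lambda\},
\]
which James \cite[\S10]{J} used in constructing the simple modules of $S_n$.

Several facts about it are known:
\begin{enumerate}[\it a)\ ]
\item
  It satisfies James's bounds \cite[Lemma 10.4]{J}: with $m_i=\mu_i-\mu_{i+1}$,
  \[
    \prod_i m_i!\ \ \text{divides}\ \ g_\lambda,\qquad
    g_\lambda\ \ \text{divides}\ \ \prod_i (m_i!)^i.
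  \]
\item
  It is the first elementary divisor of the Gram matrix of $S^\lambda$, and
  $H_\lambda/g_\lambda$ is the last elementary divisor for the conjugate
  partition, see \cite[\S0.2.3]{KN}.
\item
  Its $p$-adic valuation $v_p(g_\lambda)$, called the Schaper number, locates
  the first non-zero layer of the Jantzen filtration. Fayers \cite{F} found
  the partitions with Schaper number at least two. For $p=2$, Jolliffe and
  Martin \cite{JM} found those with Schaper number at least three or at least
  four.
\item
  For hooks and for partitions with two rows or two columns it is known
  exactly, along with the other elementary divisors, see K\"unzer and
  Nebe \cite{KN}.
\item
  It is bounded in terms of the number of rows of $\lambda$, see
  \cite[Appendix B]{S} and \cite[Cor.\ 15]{X}. These recent papers relate
  $g_\lambda$ to orthogonal bases of symmetry classes of tensors and to Rota's
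  basis conjecture.
\end{enumerate}

For a general shape, not even the size of $g_\lambda$ has been known. For the
rectangle with $k$ columns and $k^2$ rows, the logarithms of James's two bounds
are asymptotic to $\frac23n^{2/3}\log n$ and $\frac23n\log n$. Our first
theorem finds the size for all shapes at once. Write
$\log^+x=\log\max(1,x)$.

\begin{theorem}\label{size}
  There is an absolute constant $C$ such that, for every partition $\lambda$
  of $n$,
  \[
    C^{-n}\,\frac{H_\lambda}{R_\lambda}\leq g_\lambda\leq
    C^{n}\,\frac{H_\lambda}{R_\lambda}.
  \]
  Moreover, with an absolute implied constant,
  \[
    \log g_\lambda=\sum_i\mu_i\log^+\frac{\mu_i}{i}+O(n).
  \]
\end{theorem}

In the example above this gives $\log g_\lambda\sim\frac13n\log n$.
Theorem~\ref{size} comes from an estimate for each Schaper number.

\begin{theorem}\label{schaper}
  Let $p$ be a prime, and let $d$ be the number of indices $i$ with
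  $\mu_i\geq pi$. If $d=0$, then $v_p(g_\lambda)=0$. Otherwise,
  \[
    -d^2\Bigl(5+\log_p\Bigl(1+\frac{n}{d^2}\Bigr)\Bigr)
    \leq v_p(g_\lambda)-\frac{\mu_1+\mu_2+\ldots+\mu_d}{p-1}\leq 11d^2.
  \]
\end{theorem}

So if $p$ is fixed and the main diagonal of $\lambda$ has length $o(\sqrt n)$,
then $(p-1)v_p(g_\lambda)$ is, up to $o(n)$, the number of boxes below that
diagonal. The lower estimate rests on an explicit divisor of $g_\lambda$. Let
$\NN$ denote the non-negative integers.

\begin{theorem}\label{divisor}
  If $\lambda$ has $r$ columns, then $g_\lambda$ is divisible by
  $D_1D_2\ldots D_r$, where $D_i$ is the gcd of the products
  $k_i!k_{i+1}!\ldots k_r!$ over all $k_i,\ldots,k_r\in\NN$ with
  \[
    k_i+\ldots+k_r=\mu_i,\qquad k_j+\ldots+k_r\leq\mu_j\quad\text{for } i<j\leq r.
  \]
\end{theorem}

These conditions force $k_i\geq m_i$, so Theorem~\ref{divisor} contains James's
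lower bound. For three columns we find $g_\lambda$ itself, and hence the
Schaper numbers at all primes.

\begin{theorem}\label{three}
  If $\lambda$ has column lengths $a\geq b\geq c\geq0$, then
  \[
    g_\lambda=\frac{(a+2)!\,(b+1)!\,c!}{L(a,b,c)},
  \]
  where $L(a,b,c)$ is the lcm of the products $xyz$ over all integers with
  \begin{equation}\label{triples}
    a-b+1\leq x<z\leq a+2,\qquad b-c+1\leq y\leq z-(a-b+1).
  \end{equation}
\end{theorem}

For example, $L(3,3,1)=720$ and $g_{(3,2,2)}=4$. By {\it b)} and the hook
formula, the last elementary divisor of the Gram matrix of the three-row Specht
module $S^{(a,b,c)}$ is
\[
  \frac{L(a,b,c)}{(a-b+1)(b-c+1)(a-c+2)}.
\]

We do not obtain an exact formula for every partition, and that problem remains
open. Remark~\ref{four} shows that the recursion behind Theorem~\ref{three}
fails for four columns.

\section{Determinantal preliminaries}
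Let $X=(x_{ij})$ be an $r\times r$ matrix of indeterminates, let
$\partial_{ij}=\partial/\partial x_{ij}$, and let $\Delta_i$ be the minor of $X$
on the first $i$ rows and columns. For a matrix $A$ over $\NN$, write
\[
  x^A=\prod x_{ij}^{A_{ij}},\qquad
  \partial^A=\prod\partial_{ij}^{A_{ij}},\qquad A!=\prod A_{ij}!.
\]
Given a partition $\mu$ with at most $r$ non-zero parts, let
\[
  F_\mu=\prod_{i=1}^r\Delta_i^{\mu_i-\mu_{i+1}}.
\]
Every monomial $x^A$ of $F_\mu$ has margins $\mu$, meaning that row $i$ and
column $i$ of $A$ both sum to $\mu_i$. For such $A$, the derivative
$\partial^AF_\mu$ is $A!$ times the coefficient of $x^A$ in $F_\mu$. Put
\[
  G(\mu)=\gcd\{\partial^AF_\mu\mid A\ \text{has margins}\ \mu\}.
\]
This does not depend on $r$, and $G(\emptyset)=1$.

The next proposition extends the familiar link between signed counts of Latin
squares and powers of the determinant, see \cite{HR,Z}.

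\begin{proposition}\label{dictionary}
  If $\mu$ is the conjugate of $\lambda$, then $g_\lambda=G(\mu)$.
\end{proposition}

\begin{proof}
  Let $s$ and $t=\pi s$ be tableaux of shape $\lambda$, where $\pi\in S_n$, and
  let $A_{ij}$ count the entries common to column $i$ of $s$ and column $j$ of
  $t$. The matrices $A$ that arise are exactly those with margins $\mu$. So it
  is enough to show that
  \begin{equation}\label{entry}
    \langle e_s,e_t\rangle=\sgn(\pi)\,\partial^AF_\mu.
  \end{equation}

  A tabloid that occurs in both $e_s$ and $e_t$ equals $\{us\}=\{vt\}$ for
  unique column permutations $u$ of $s$ and $v$ of $t$, and it contributes
  $\sgn(u)\sgn(v)$ to the inner product. Define $w_k\in S_{\lambda_k}$ by
  requiring the entry of $us$ in box $(k,i)$ to be the entry of $vt$ in box
  $(k,w_k(i))$. Since $v\pi u^{-1}$ takes $us$ to $vt$,
  \[
    \sgn(u)\sgn(v)=\sgn(\pi)\prod_k\sgn(w_k).
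  \]
  The permutation matrices of the $w_k$, padded with zeros, add up to $A$.
  Conversely, each sequence $(w_k)$ with this property comes from exactly $A!$
  tabloids, because for each $(i,j)$ the $A_{ij}$ common entries can be assigned
  in any order to the $A_{ij}$ rows $k$ with $w_k(i)=j$. Expanding
  $F_\mu=\prod_k\Delta_{\lambda_k}$ now gives \eqref{entry}.
\end{proof}

We shall use Schur complements twice. For $1<j\leq r$, write
\[
  X=\begin{pmatrix}P&V\\ U&Y\end{pmatrix}
\]
with $P$ square of size $j-1$. Then
$\Delta_i(X)=\det(P)\Delta_{i-j+1}(Y-UP^{-1}V)$ for $i\geq j$, so
\begin{equation}\label{schur}
  F_\mu(X)=F_{(\mu_1,\ldots,\mu_{j-1})}(P)\,
  F_{(\mu_j,\ldots,\mu_r)}(Y-UP^{-1}V).
\end{equation}

For $1\leq j\leq r$, let $\Omega_j$ be the minor of $X$ on rows and columns
$j,\ldots,r$. If $\mu_r\geq1$, let
\[
  \mu^{(j)}=(\mu_1,\ldots,\mu_{j-1},\mu_j-1,\ldots,\mu_r-1).
\]

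\begin{proposition}\label{cayley}
  If $\mu$ has exactly $r$ non-zero parts and $b_i=\mu_i+r-i$, then
  \begin{equation}\label{cayley eq}
    \Omega_j(\partial)F_\mu=b_jb_{j+1}\ldots b_r\,F_{\mu^{(j)}},\quad 1\leq j\leq r.
  \end{equation}
  In particular, $G(\mu)$ divides $b_jb_{j+1}\ldots b_r\,G(\mu^{(j)})$.
\end{proposition}

\begin{proof}
  Let $E_{ik}=\sum_lx_{il}\partial_{kl}$. Capelli's identity, see \cite{HU},
  states that
  \[
    \det(X)\det(\partial)=\sum_{w\in S_r}\sgn(w)
    \prod_{k=1}^r\bigl(E_{w(k)k}+(r-k)\delta_{w(k)k}\bigr),
  \]
  with $k$ increasing from left to right. We have $E_{ik}F_\mu=0$ for $i<k$ and
  $E_{kk}F_\mu=\mu_kF_\mu$. Applying the factors from the right, only $w=1$
  contributes, and the result is $b_1\ldots b_rF_\mu$. Dividing by $\det(X)$
  proves \eqref{cayley eq} for $j=1$.

  For $j>1$, the operator $\Omega_j(\partial)$ differentiates only with respect
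  to $Y$ and commutes with translations of $Y$. So \eqref{cayley eq} follows
  from \eqref{schur} and the case $j=1$. For the last assertion, apply
  $\partial^A$ to \eqref{cayley eq} for all $A$ with margins $\mu^{(j)}$.
\end{proof}

\section{Proofs of Theorems \ref{size}--\ref{divisor}}

\subsection{}
We begin with divisors of $G(\mu)$.

\begin{proof}[Proof of Theorem \ref{divisor}]
  If $r=1$, then $G(\mu)=\mu_1!=D_1$. Let $r>1$ and
  $\bar\mu=(\mu_2,\ldots,\mu_r)$. By induction and
  Proposition~\ref{dictionary}, it is enough to show that $D_1G(\bar\mu)$
  divides $\partial^AF_\mu$ for each monomial $x^A$ of $F_\mu$.

  Let $k_i=A_{i1}$, so $k_1+\ldots+k_r=\mu_1$. Each minor in the product
  $F_\mu$ is linear in the first column of $X$, and only $\mu_j$ of these minors
  involve a row of index at least $j$. Hence $k_j+\ldots+k_r\leq\mu_j$, and
  $D_1$ divides $k_1!\ldots k_r!$.

  By \eqref{schur} with $j=2$ and Taylor's formula,
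  \[
    F_\mu=x_{11}^{\mu_1}\sum_N\frac{(\partial^NF_{\bar\mu})(Y)}{N!}
    \prod_{i,j\geq2}\Bigl(-\frac{x_{i1}x_{1j}}{x_{11}}\Bigr)^{N_{ij}},
  \]
  where $N=(N_{ij})_{2\leq i,j\leq r}$ runs over matrices over $\NN$. Writing
  $B=(A_{ij})_{2\leq i,j\leq r}$, we obtain
  \[
    \partial^AF_\mu=\pm\,k_1!\ldots k_r!
    \sum_N\frac{A_{12}!\ldots A_{1r}!}{N!}\,\partial^{B+N}F_{\bar\mu},
  \]
  where now $N$ has row sums $k_2,\ldots,k_r$ and column sums
  $A_{12},\ldots,A_{1r}$. Each fraction is a product of multinomial
  coefficients, and each $B+N$ has margins $\bar\mu$. So the sum is divisible by
  $G(\bar\mu)$.
\end{proof}

For a prime $p$, the indices $i$ with $\mu_i\geq pi$ form an initial segment
$1,\ldots,d$. Write
\[
  d=d_p,\qquad M=M_p=\mu_1+\ldots+\mu_d,
\]
and note that
\begin{equation}\label{next}
  \mu_{d+1}<p(d+1).
\end{equation}

\begin{proposition}\label{lower}
  We have $v_p(G(\mu))\geq M/p-3d^2$. If $d\geq1$, then also
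  \[
    v_p(G(\mu))\geq\frac{M}{p-1}-d^2\Bigl(5+\log_p\Bigl(1+\frac{n}{d^2}\Bigr)\Bigr).
  \]
\end{proposition}

\begin{proof}
  We may assume $d\geq1$, so $\mu_{d+1}\leq2pd$. For each $i\leq d$, choose
  $k_{ii},\ldots,k_{ir}$ as in Theorem~\ref{divisor} with
  $v_p(k_{ii}!\ldots k_{ir}!)=v_p(D_i)$. Then
  \[
    \mu_i-2pd\leq k_{ii}+\ldots+k_{id}\leq\mu_i.
  \]
  Setting $k_{ij}=0$ for $j<i$, we get $d^2$ numbers with
  \[
    M-2pd^2\leq\sum_{i,j\leq d}k_{ij}\leq n,\qquad
    v_p(G(\mu))\geq\sum_{i,j\leq d}v_p(k_{ij}!).
  \]
  The first assertion follows from $v_p(k!)\geq k/p-1$. For the second,
  Legendre's formula gives
  \[
    v_p(k!)\geq\frac{k}{p-1}-1-\log_p(k+1).
  \]
  Sum this inequality, using $2p/(p-1)\leq4$ and, by concavity,
  \[
    \sum_{i,j\leq d}\log_p(k_{ij}+1)\leq d^2\log_p\Bigl(1+\frac n{d^2}\Bigr).\qedhere
  \]
\end{proof}

\subsection{}
For the opposite inequality we apply Proposition~\ref{cayley} repeatedly, with
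the index $j$ chosen to suit the prime.

\begin{proposition}\label{upper}
  We have $v_p(G(\mu))\leq M/(p-1)+11d^2$.
\end{proposition}

\begin{proof}
  Start with $\kappa=\mu$ and repeat the following step until $\kappa$ is empty.
  Let $s$ be the number of non-zero parts of $\kappa$, let $b_i=\kappa_i+s-i$,
  let $j$ be the least index with
  \[
    b_j\equiv b_{j+1}\equiv\ldots\equiv b_s\pmod p,
  \]
  and replace $\kappa$ by $\kappa^{(j)}$. Call $b_j,\ldots,b_s$ the factors of
  the step. By Proposition~\ref{cayley}, $G(\mu)$ divides the product of the
  factors of all steps.

  Call a step \emph{costly} if $p$ divides $b_s=\kappa_s$. The factors of the
  other steps are prime to $p$. If $d=0$, then $\mu_1<p$ and no step is costly.
  So assume $d\geq1$.

  First, in every costly step,
  \begin{equation}\label{short}
    s-j<3d.
  \end{equation}
  Otherwise $i=j+d$ satisfies $i\geq d+1$ and $s-i\geq2d$. Since
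  $b_i>\ldots>b_s$ are positive multiples of $p$, we have $b_i\geq p(s-i+1)$,
  and so
  \[
    \mu_{d+1}\geq\kappa_i=b_i-(s-i)\geq p+2d(p-1)\geq p(d+1),
  \]
  contrary to \eqref{next}.

  Second, at most $d$ costly steps have $s>d$. To see this, consider
  \[
    W=\sum_{i>d}\Bigl\lfloor\frac{\kappa_i-\kappa_{i+1}}{p}\Bigr\rfloor,
  \]
  which is initially at most $d$ by \eqref{next}. A step lowers the difference
  $\kappa_s-\kappa_{s+1}=\kappa_s$ by one. If $j>1$, it also raises
  $\kappa_{j-1}-\kappa_j$ by one, to the value $b_{j-1}-b_j$, which is not a
  multiple of $p$ by the choice of $j$. No other difference changes. So $W$
  never increases, and it drops by one at each costly step with $s>d$.

  We now add up the valuations of the factors of costly steps. Fix $i\leq d$.
  The number $b_i$ never increases, and it decreases after any step in which it
  is a factor. So by \eqref{short}, the factors of index $i$ in costly steps are
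  distinct positive integers no larger than $\mu_i+3d$. They contribute at most
  \[
    v_p\bigl((\mu_i+3d)!\bigr)\leq\frac{\mu_i}{p-1}+3d.
  \]
  The indices $i\leq d$ therefore contribute at most $M/(p-1)+3d^2$ in all.

  Factors of index $i>d$ occur only when $s>d$. Within one costly step they are
  distinct, and by \eqref{next} and \eqref{short} they are at most
  $\mu_{d+1}+3d\leq4pd$. So they contribute at most $v_p((4pd)!)\leq8d$ in that
  step, and at most $8d^2$ in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schaper}]
  Combine Propositions \ref{dictionary}, \ref{lower}, and \ref{upper}.
\end{proof}

\subsection{}
It remains to sum over the primes and to compare the result with the hook
product. All implied constants below are absolute.

\begin{lemma}\label{hooks}
  \[
    \log\frac{H_\lambda}{R_\lambda}=\sum_i\mu_i\log^+\frac{\mu_i}{i}+O(n).
  \]
\end{lemma}

\begin{proof}
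  Let $\delta$ be the length of the main diagonal of $\lambda$, and put
  \[
    K=\prod_{i\leq\delta}\mu_i!\prod_{k\leq\delta}(\lambda_k-\delta)!.
  \]
  We claim that
  \begin{equation}\label{K}
    K\leq H_\lambda\leq(8e)^nK.
  \end{equation}
  A box with arm length $\alpha$ and leg length $l$ has hook length
  $h=\alpha+l+1$. Using $h\geq l+1$ in the first $\delta$ columns and
  $h\geq\alpha+1$ elsewhere gives the first inequality.

  For the second, a box in the first $\delta$ columns has $h\leq l+\delta$ if it
  lies below row $\delta$, and $h\leq(l+\delta)\lambda_k/\delta$ if it lies in a
  row $k\leq\delta$. The extra factors multiply to
  $\prod_{k\leq\delta}(\lambda_k/\delta)^\delta\leq e^n$, and for $i\leq\delta$,
  \[
    \prod_{l=0}^{\mu_i-1}(l+\delta)=\mu_i!\binom{\mu_i+\delta-1}{\mu_i}
    \leq4^{\mu_i}\mu_i!.
  \]
  Every other box lies in a row $k\leq\delta$ and has $h\leq\alpha+\delta$, and
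  \[
    \prod_{\alpha=0}^{\lambda_k-\delta-1}(\alpha+\delta)
    =(\lambda_k-\delta)!\binom{\lambda_k-1}{\delta-1}
    \leq2^{\lambda_k}(\lambda_k-\delta)!.
  \]
  This proves \eqref{K}.

  Since $R_\lambda$ is the product of the column indices of all boxes,
  \[
    \frac{K}{R_\lambda}=\prod_{i\leq\delta}\frac{\mu_i!}{i^{\mu_i}}
    \prod_{k\leq\delta}\binom{\lambda_k}{\delta}^{-1}.
  \]
  The last product lies between $2^{-n}$ and $1$, and
  $\log\mu_i!=\mu_i\log\mu_i+O(\mu_i)$. Finally, $\mu_i\geq i$ exactly when
  $i\leq\delta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
  By Propositions \ref{dictionary}, \ref{lower}, and \ref{upper},
  \[
    v_p(g_\lambda)=\frac{M_p}{p}+O\Bigl(\frac{n}{p^2}+d_p^2\Bigr).
  \]
  Multiply by $\log p$ and sum over all primes. The terms $n/p^2$ contribute
  $O(n)$. The estimates of Mertens and Chebyshev \cite[Chap.~XXII]{HW} state
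  that, for $x\geq0$,
  \[
    \sum_{p\leq x}\frac{\log p}{p}=\log^+x+O(1),\qquad \sum_{p\leq x}\log p=O(x).
  \]
  Since $i\leq d_p$ if and only if $p\leq\mu_i/i$, they give
  \[
    \sum_pM_p\frac{\log p}{p}=\sum_i\mu_i\sum_{p\leq\mu_i/i}\frac{\log p}{p}
    =\sum_i\mu_i\log^+\frac{\mu_i}{i}+O(n)
  \]
  and
  \[
    \sum_pd_p^2\log p=\sum_i(2i-1)\sum_{p\leq\mu_i/i}\log p=O(n).
  \]
  This proves the second statement of the theorem, and the first follows by
  Lemma~\ref{hooks}.
\end{proof}

\section{Proof of Theorem \ref{three}}
Let $\mu=(a,b,c)$, let $\T(\mu)$ be the set of triples $(x,y,z)$ satisfying
\eqref{triples}, and put
\[
  Q(\mu)=(a+2)!\,(b+1)!\,c!.
\]
Consider the two subgroups of $\QQ$ given by
\[
  \I(\mu)=\sum_{(x,y,z)\in\T(\mu)}\frac{1}{xyz}\,\ZZ=\frac{1}{L(a,b,c)}\,\ZZ,
  \qquad
  \J(\mu)=\frac{G(\mu)}{Q(\mu)}\,\ZZ.
\]
By Proposition~\ref{dictionary}, the theorem says that $\I(\mu)=\J(\mu)$.

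As in Nair's treatment of $\lcm(1,\ldots,n)$ in \cite{N}, we pass from
factorials to reciprocals by expanding the beta integral
$\int_0^1t^k(1-t)^l\,dt$:
\begin{equation}\label{beta}
  \frac{k!\,l!}{(k+l+1)!}=\sum_{i=0}^l(-1)^i\binom li\frac{1}{k+i+1}.
\end{equation}

\begin{lemma}\label{base}
  If $c=0$, then $\I(\mu)=\J(\mu)$.
\end{lemma}

\begin{proof}
  Here $\T(\mu)$ consists of the triples $(x,b+1,a+2)$ with
  $a-b+1\leq x\leq a+1$. Expanding
  $F_\mu=x_{11}^{a-b}(x_{11}x_{22}-x_{12}x_{21})^b$ shows that $\J(\mu)$ is
  generated by the numbers
  \[
    \frac{1}{(b+1)(a+2)}\cdot\frac{(a-u)!\,u!}{(a+1)!},\qquad 0\leq u\leq b.
  \]
  By \eqref{beta} with $k=a-u$ and $l=u$, the two sets of generators are related
  by a unitriangular integer matrix.
\end{proof}

\begin{lemma}\label{I recursion}
  If $c\geq1$, then $\I(\mu)=\I(\mu^{(1)})+\I(\mu^{(2)})+\I(\mu^{(3)})$.
\end{lemma}

\begin{proof}
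  Put $(x_0,y_0,z_0)=(a-b+1,\,b-c+1,\,a+2)$, so $z_0=x_0+y_0+c$. The sets
  $\T(\mu^{(1)})$, $\T(\mu^{(2)})$, $\T(\mu^{(3)})$ are the subsets of $\T(\mu)$
  cut out, respectively, by
  \[
    z<z_0,\qquad\quad x>x_0\ \text{and}\ z>x_0+y,\qquad\quad y>y_0.
  \]
  So the only triple of $\T(\mu)$ outside their union is $(x_0,y_0,z_0)$. In
  particular, the union contains
  \[
    (z_0-y_0,\,y_0,\,z_0),\qquad(x_0,\,z_0-x_0,\,z_0),\qquad(x_0,\,y_0,\,x_0+y_0).
  \]
  Each of these triples replaces one of $x_0,y_0,z_0$ by the sum or difference
  of the other two. Given a prime $p$, take the triple that replaces an entry of
  least $p$-adic valuation. Its product has valuation at least
  $v_p(x_0y_0z_0)$. So omitting $(x_0,y_0,z_0)$ does not change the lcm.
\end{proof}

The next proof reduces modulo minors by their antidiagonal terms, a standard
device for determinantal ideals, see \cite{KM}.

\begin{lemma}\label{J recursion}
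  If $c\geq1$ and $\J'=\J(\mu^{(1)})+\J(\mu^{(2)})+\J(\mu^{(3)})$, then
  \[
    \J'\subset\J(\mu)\subset\J'+\I(\mu).
  \]
\end{lemma}

\begin{proof}
  For an integer linear combination $f$ of monomials with margins $\mu$, let
  $\phi(f)=f(\partial)F_\mu/Q(\mu)$. The values of $\phi$ form $\J(\mu)$. By
  \eqref{cayley eq},
  \[
    \frac{\Omega_j(\partial)F_\mu}{Q(\mu)}=\frac{F_{\mu^{(j)}}}{Q(\mu^{(j)})},
  \]
  so the values $\phi(\Omega_jx^B)$, for $B$ with margins $\mu^{(j)}$, generate
  $\J(\mu^{(j)})$. This gives the first inclusion.

  Give $x_{ij}$ the weight $(i-j)^2$. The unique heaviest monomials of
  $\Omega_3$, $\Omega_2$, $\Omega_1$ are
  \begin{equation}\label{anti}
    x_{33},\qquad x_{23}x_{32},\qquad x_{13}x_{22}x_{31},
  \end{equation}
  each with coefficient $\pm1$. By induction on weight, every monomial with
  margins $\mu$ is an integer linear combination of products $\Omega_jx^B$ as
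  above and of monomials $x^A$ with margins $\mu$ that are divisible by none of
  the monomials \eqref{anti}. It is enough to show that $\phi(x^A)\in\I(\mu)$
  for these last monomials.

  We may assume that $x^A$ occurs in $F_\mu$. Both $F_\mu$ and \eqref{anti} are
  invariant under transposing $X$, so we may also assume $A_{32}=A_{33}=0$.
  Setting $x_{32}=x_{33}=0$ in $F_\mu$ gives
  \[
    x_{11}^{a-b}\,(x_{11}x_{22}-x_{12}x_{21})^{b-c}\,
    (x_{12}x_{23}x_{31}-x_{13}x_{22}x_{31})^c.
  \]
  Since $x_{13}x_{22}x_{31}$ does not divide $x^A$, we must have
  \[
    x^A=x_{11}^{a-c-u}\,x_{12}^{c+u}\,x_{21}^{u}\,x_{22}^{b-c-u}\,x_{23}^c\,x_{31}^c
  \]
  for some $0\leq u\leq b-c$, and the coefficient of $x^A$ is
  $\pm\binom{b-c}{u}$. Therefore
  \[
    \phi(x^A)=\pm\,\frac{(a-c-u)!\,(c+u)!}{(a+1)!}\cdot
    \frac{(b-c)!\,c!}{(b+1)!}\cdot\frac{1}{a+2}.
  \]
  By \eqref{beta}, this is an integer linear combination of numbers $1/(xyz)$
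  with
  \[
    a-b+1\leq x\leq a+1,\qquad b-c+1\leq y\leq b+1,\qquad z=a+2.
  \]
  All such triples lie in $\T(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
  We use induction on $c$, starting from Lemma~\ref{base}. If $c\geq1$, then
  each $\mu^{(j)}$ has third part $c-1$, so $\J'=\I(\mu)$ by induction and
  Lemma~\ref{I recursion}. Hence $\J(\mu)=\I(\mu)$ by Lemma~\ref{J recursion}.
\end{proof}

\begin{remark}\label{four}
  The proof shows that, when $\mu$ has three non-zero parts, $G(\mu)$ is the gcd
  of the multiples supplied by Proposition~\ref{cayley}. This fails for
  $\mu=(3,3,1,1)$, that is, for $\lambda=(4,2,2)$. The four multiples are
  \[
    60\,G(2,2)=120,\quad 10\,G(3,2)=40,\quad 2\,G(3,3)=24,\quad G(3,3,1)=4,
  \]
  with gcd $4$. But $x_{11}x_{12}x_{21}x_{22}x_{13}x_{24}x_{31}x_{42}$ has
  coefficient $\pm2$ in $F_\mu=\Delta_2^2\Delta_4$, so with James's lower bound
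  we get $g_{(4,2,2)}=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{F}
M. Fayers, \emph{On the structure of Specht modules}, J. London Math. Soc. (2)
\textbf{67} (2003), 85--102.

\bibitem{HW}
G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers},
6th ed., Oxford University Press, 2008.

\bibitem{HU}
R. Howe and T. Umeda, \emph{The Capelli identity, the double commutant theorem,
and multiplicity-free actions}, Math. Ann. \textbf{290} (1991), 565--619.

\bibitem{HR}
R. Huang and G.-C. Rota, \emph{On the relations of various conjectures on Latin
squares and straightening coefficients}, Discrete Math. \textbf{128} (1994),
225--236.

\bibitem{J}
G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture
Notes in Mathematics 682, Springer, 1978.

\bibitem{JM}
L. Jolliffe and S. Martin, \emph{On the Schaper number of partitions},
arXiv:2009.07617.

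\bibitem{KM}
A. Knutson and E. Miller, \emph{Gr\"obner geometry of Schubert polynomials},
Ann. of Math. (2) \textbf{161} (2005), 1245--1318.

\bibitem{KN}
M. K\"unzer and G. Nebe, \emph{Elementary divisors of Gram matrices of certain
Specht modules}, Comm. Algebra \textbf{31} (2003), 3377--3427;
arXiv:math/0203129.

\bibitem{N}
M. Nair, \emph{On Chebyshev-type inequalities for primes}, Amer. Math. Monthly
\textbf{89} (1982), 126--129.

\bibitem{S}
M. Shahryari, \emph{Orthogonal $*$-bases in full symmetry classes of tensors},
arXiv:2612.34916.

\bibitem{Z}
P. Zappa, \emph{The Cayley determinant of the determinant tensor and the
Alon--Tarsi conjecture}, Adv. in Appl. Math. \textbf{19} (1997), 31--44.

\bibitem{X}
\emph{Rota's basis conjecture in dimension and characteristic $p$}, preprint,
arXiv:2612.11136.

\end{thebibliography}
\end{document}
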